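\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\w}{\mathbf{w}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\sgn}{\operatorname{sgn}}

\title{Weighted nearest neighbour classifiers with unrestricted weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the regret of a weighted nearest neighbour classifier is asymptotically equal to the mean squared error of its vote, integrated along the Bayes decision boundary. The only correction comes from distant neighbours, and it vanishes under a global Lipschitz condition. The weights may be signed, and need only satisfy Stone's consistency conditions. For nonnegative weights, we deduce a necessary and sufficient condition for the two-term expansion of Samworth (2012), and a replacement for that expansion when the condition fails. We then minimise the regret over all nonnegative weights. Under continuity and noncancellation conditions, neither of which can simply be dropped, we obtain the exact constant, and a criterion for when Samworth's weights attain it. They often do not. For balanced classes they never even attain the best rate, and under enough smoothness nonnegative weights give rates arbitrarily close to $n^{-1}$.
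\end{abstract}

\noindent\emph{AMS subject classification.} 62G20.\\
\emph{Key words and phrases.} Bias cancellation, classification, nearest neighbours, regret, optimal weights.

\section{Introduction}

Nearest neighbour rules [Fix and Hodges (1951), Cover and Hart (1967)] classify a point in $\R^d$ by a vote among the training observations. In the weighted version, the $i$th nearest of the $n$ observations receives weight $w_{ni}$. One would like to know how the excess risk, or \emph{regret}, depends on the weights, and which weights make it smallest.

Samworth (2012) answered both questions for a class $W_{n,\beta}$ of nonnegative weight vectors. His main theorem gives the leading part of the regret over a compact set as
\begin{equation}\label{gamma}
\gamma_n=B_1s_n^2+B_2t_n^2,\qquad s_n^2=\sum_{i=1}^nw_{ni}^2,\qquad t_n=\sum_{i=1}^n\frac{\alpha_iw_{ni}}{n^{2/d}},
\end{equation}
where $\alpha_i=i^{1+2/d}-(i-1)^{1+2/d}$ and $B_1,B_2$ depend on the populations. Minimising $\gamma_n$ yields an explicit vector $\w_n^*$ with regret of order $n^{-4/(d+4)}$. The class $W_{n,\beta}$ is defined by five conditions. They require polynomial decay of $s_n$ and $t_n$, impose a Lyapunov condition, and leave almost no weight beyond the nearest $n^{1-\beta}$ neighbours. In this paper we remove these conditions, and find that the answer to the second question changes.

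Our first contribution is Theorem~\ref{T1}, which identifies the regret with a mean squared error on the decision boundary. It applies to all weights, of either sign, that satisfy the consistency conditions of Stone (1977). It needs one derivative of the densities rather than two, and its proof uses no normal approximation. Theorem~\ref{T2} then shows that, for nonnegative weights, (\ref{gamma}) is valid for all regular populations \emph{if and only if}
\begin{equation}\label{W}
\max_iw_{ni}\to0\qquad\text{and}\qquad\sum_{i>\delta n}w_{ni}=o(s_n+t_n)\quad\text{for every }\delta>0.
\end{equation}
It also gives an explicit expansion for consistent weights that violate (\ref{W}).

Our second contribution is to optimise over the whole simplex of nonnegative weights. A vanishing amount of weight on distant neighbours costs essentially no variance, but can offset the bias of the near ones. Theorem~\ref{T3} shows that, apart from an exceptional case, the effect is to replace $B_2$ by a constant $B_2^*\le B_2$, the squared distance from a point to a convex cone. Corollary~\ref{C4} decides when $\w_n^*$ is optimal, and Theorem~\ref{T5} solves the corresponding problem for nonincreasing consistent weights.

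Third, Section~\ref{SecFast} shows that faster rates do not require negative weights. When the prior probabilities are equal, the distributional assumptions of Samworth (2012) already imply that some nonnegative weights have regret $o(n^{-4/(d+4)})$. This does not contradict his optimality theorem, because such weights lie outside $W_{n,\beta}$. Section~\ref{SecEx} gives Gaussian examples of both optimality and suboptimality of $\w_n^*$, together with counterexamples that mark the limits of our results. Proofs are in the Appendix.

Weighted rules go back to Royall (1966). Expansions of the form (\ref{gamma}) were obtained for kernel classifiers by Hall and Kang (2005), and for the $k$-nearest neighbour classifier by Hall, Park and Samworth (2008). Samworth's expansion underlies the stabilised classifiers of Sun, Qiao and Cheng (2016) and the distributed classifiers of Duan, Qiao and Cheng (2018). Cannings, Berrett and Samworth (2020) extended the unweighted expansion, for $k$ between $n^\beta$ and $n^{1-\beta}$, to the risk over $\R^d$ under tail conditions. We keep the compact set, and do not study the tails.

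The view of excess risk as an $L^2$ risk on the boundary is due to Qiao (2020), who proved it for kernel estimators of density level sets. Cancelling bias by combining several scales is Richardson extrapolation; with signed nearest neighbour weights it appears in Samworth (2012, Section~4) and Okuno and Shimodaira (2020). Indexing balls by their probability, as we do, is a familiar device; see Chaudhuri and Dasgupta (2014) and Biau and Devroye (2015).

\section{Main results}

Let $(X,Y),(X_1,Y_1),\dots,(X_n,Y_n)$ be independent copies of a pair in $\R^d\times\{1,2\}$. Put $\pi=\Pb(Y=1)\in(0,1)$ and $\eta(x)=\Pb(Y=1\mid X=x)$. Let $P_1,P_2$ be the class distributions and $\bar P$ the law of $X$. Fix a norm $\|\cdot\|$, with closed balls $B_r(x)$ and unit ball of volume $a_d$. Order the sample by distance from $x$, breaking ties by index, and let $Z_i(x)$ be the indicator that the $i$th nearest neighbour has label 1. Given weights $\w_n=(w_{ni})_{i=1}^n$ with sum 1, the classifier $\hat C_n$ assigns $x$ to class 1 exactly when
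\[
S_n(x)=\sum_{i=1}^nw_{ni}Z_i(x)\ge1/2.
\]
The Bayes classifier does the same with $\eta$ in place of $S_n$. The regret over a set $\cR$ is
\[
\Delta_n=\Delta_n(\w_n)=\int_{\cR}|2\eta(x)-1|\,\Pb\{\hat C_n(x)\ne C^{\rm Bayes}(x)\}\,d\bar P(x).
\]
We assume the following throughout, with $p=1$ unless a larger $p$ is specified.

\begin{description}
\item[(A.1)] $\cR$ is a compact $d$-dimensional $C^1$ manifold with boundary, contained in the support of $\bar P$, and $\eta$ is continuous on an open set containing $\cR$.
\item[(A.2)($p$)] The set $\cS=\{x\in\cR:\eta(x)=1/2\}$ is nonempty. On an open set containing $\cS$, the measures $P_1,P_2$ have $C^p$ densities $f_1,f_2$, and $\bar f=\pi f_1+(1-\pi)f_2>0$.
\item[(A.3)] The gradient $\dot\eta$ does not vanish on $\cS$, and the gradient of the restriction of $\eta$ to $\partial\cR$ does not vanish on $\cS\cap\partial\cR$.
\end{description}

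The conditions of Samworth (2012) imply these with $p=2$; we need no moment condition. Let $m$ be the finite measure on $\cS$ with density $\bar f/\|\dot\eta\|_2$ with respect to $(d-1)$-dimensional volume. Write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|_m$ for the inner product and norm of $L^2(m)$, and define
\[
M_n=\int_{\cS}\E\{S_n(x)-1/2\}^2\,dm(x).
\]
Let $T_n(\delta)=\sum_{i>\delta n}|w_{ni}|$. We call $(\w_n)$ a \emph{Stone sequence} if
\[
\sup_n\sum_{i=1}^n|w_{ni}|<\infty,\qquad\max_i|w_{ni}|\to0,\qquad T_n(\delta)\to0\quad\text{for every }\delta>0.
\]
For nonnegative weights these are Stone's consistency conditions, and are equivalent to $s_n+t_n\to0$.

To describe distant neighbours, let $q_x(r)=\Pb(Y=1\mid\|X-x\|=r)$ and
\[
\rho_x(u)=\inf\{r:\bar P(B_r(x))\ge u\},\qquad g_x(u)=q_x(\rho_x(u)),\qquad0<u<1.
\]
Thus $g_x(u)$ is the probability of label 1 at the $u$th quantile of distance from $x$. The following global conditions are used only where stated. In them, $\mathcal N$ is some compact neighbourhood of $\cS$.

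\begin{description}
\item[(B.1)] A version of $(x,u)\mapsto g_x(u)$ is continuous on $\mathcal N\times[0,1]$.
\item[(B.2)] $|g_x(u)-g_{x_0}(u)|\le C\|x-x_0\|\,g_{x_0}(u)\{1-g_{x_0}(u)\}$ for $x\in\mathcal N$, $x_0\in\cS$ and almost all $u$.
\item[(B.3)] Translation by $y\in\R^d$ changes $P_1$ and $P_2$ by at most $C\|y\|$ in total variation.
\end{description}

Condition (B.1) holds if there are continuous positive densities on $\R^d$ and $q_x(r)$ converges as $r\to\infty$, uniformly on $\mathcal N$. Condition (B.2) holds if $\log f_1$ and $\log f_2$ are Lipschitz on $\R^d$, as for logistic and multivariate $t$ populations; indeed, by (\ref{polar}) and (\ref{rho}) below, the logit of $g_x(u)$ is then Lipschitz in $x$, uniformly in $u$. Condition (B.3) holds for all densities of bounded variation.

\begin{thm}\label{T1}
There exists $\delta_0>0$ such that the following hold for every Stone sequence, where $\tau_n=\min_{c\in\R}\sum_{i>\delta_0n}|w_{ni}-c|$.
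\begin{enumerate}
\item[(a)] $\Delta_n=M_n\{1+o(1)\}+O(\tau_nM_n^{1/2}+\tau_n^2)$.
\item[(b)] Under \textup{(B.1)}, $\Delta_n=M_n\{1+o(1)\}+o(\tau_n^2)$.
\item[(c)] Under \textup{(B.2)}, $\Delta_n=M_n\{1+o(1)\}$.
\item[(d)] Under \textup{(B.3)}, $\Delta_n=M_n\{1+o(1)\}$ whenever $n\sum_{i>\delta_0n}|w_{ni}-w_{n,i+1}|\to0$, with $w_{n,n+1}=0$.
\end{enumerate}
\end{thm}

The weight condition in (d) is automatic for nonnegative nonincreasing Stone sequences, since the quantity in it is then $O(T_n(\delta_0/2))$. In (a), we have $\tau_n=0$ whenever only $o(n)$ neighbours are used. Example~4 shows that the remainder in (a) cannot be deleted in general.

The reason that normality plays no role is simple. Suppose that, at a point where $\eta=1/2+t$, the centred vote is $t+D$, with $D$ not depending on $t$. The integral of $2|t|$ over those $t$ at which an error occurs is exactly $D^2$, whatever the law of $D$. The proof constructs a coupling under which this picture is accurate.

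Now suppose that (A.2)(2) holds. With subscripts on $\eta$ and $\bar f$ denoting partial derivatives, and $c_{jk}=\int_{\|y\|\le1}y_jy_k\,dy$, put
\[
a(x)=\frac{\sum_{j,k}c_{jk}\{\eta_j(x)\bar f_k(x)+\frac12\eta_{jk}(x)\bar f(x)\}}{\{a_d\bar f(x)\}^{1+2/d}},\qquad B_1=\frac{m(\cS)}4,\qquad B_2=\|a\|_m^2.
\]
These are Samworth's constants when $c_{jk}=0$ for $j\ne k$, as for all $\ell_p$-norms. Define functions on $\cS$ by
\[
h_u(x)=\frac{g_x(u)-1/2}{(1+2/d)u^{2/d}}\quad(u>0),\qquad h_0=a.
\]
We show in the Appendix that $h_u\to a$ uniformly as $u\to0$. Finally, let
\[
\tilde\gamma_n=B_1s_n^2+\sum_{i\ne j}\frac{\alpha_i\alpha_jw_{ni}w_{nj}}{n^{4/d}}\langle h_{i/n},h_{j/n}\rangle.
\]

\begin{thm}\label{T2}
Let $(\w_n)$ be a sequence of nonnegative weight vectors.
\begin{enumerate}
\item[(a)] If \textup{(A.2)(2)} and \textup{(\ref{W})} hold, then $\Delta_n=\gamma_n+o(s_n^2+t_n^2)$. In particular, $\Delta_n/\gamma_n\to1$ when $B_2>0$.
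\item[(b)] Conversely, suppose that $\Delta_n/\gamma_n\to1$ for all populations and sets $\cR$ satisfying \textup{(A.1)}, \textup{(A.2)(2)} and \textup{(A.3)} with $B_2>0$. Then \textup{(\ref{W})} holds.
\item[(c)] Under \textup{(A.2)(2)} and \textup{(B.1)}, every nonnegative Stone sequence satisfies $\Delta_n=\tilde\gamma_n+o(s_n^2+t_n^2)$.
\end{enumerate}
\end{thm}

Every sequence in $W_{n,\beta}$ has $s_n^2\le n^{-\beta}$ and $\sum_{i>n^{1-\beta}}w_{ni}\le t_n/\log n$, and hence satisfies (\ref{W}). Since (a) holds for all such sequences, it holds uniformly over $W_{n,\beta}$. For the $k$-nearest neighbour classifier, (\ref{W}) says precisely that $k\to\infty$ and $k/n\to0$. The populations used to prove (b) satisfy all the conditions of Samworth (2012), so (\ref{W}) is also necessary in his setting.

\section{Optimal nonnegative weights}

In this section we assume (A.2)(2). For $B>0$, let $\w_n^{(B)}$ be Samworth's weight vector
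\begin{equation}\label{wB}
w_{ni}^{(B)}=\frac1k\Bigl(1+\frac d2-\frac{d\,\alpha_i}{2k^{2/d}}\Bigr)\one_{\{i\le k\}},\qquad
k=\biggl\lfloor\Bigl\{\frac{d(d+4)B_1}{2(d+2)B}\Bigr\}^{d/(d+4)}n^{4/(d+4)}\biggr\rfloor,
\end{equation}
so that $\w_n^*=\w_n^{(B_2)}$. These weights are nonnegative and nonincreasing. They satisfy $s_n^2\sim2(d+2)/\{(d+4)k\}$ and $t_n\sim(k/n)^{2/d}(d+2)/(d+4)$. Hence $B_1s_n^2+Bt_n^2\sim\Gamma(B)n^{-4/(d+4)}$, where, for $B\ge0$,
\[
\Gamma(B)=\frac{d+2}2\Bigl\{\frac{2(d+2)}{d(d+4)}\Bigr\}^{d/(d+4)}B_1^{4/(d+4)}B^{d/(d+4)}.
\]
[The limit printed in Theorem~2 of Samworth (2012) has $(d+4)/d$ where this calculation gives $1/\{d(d+4)\}$. Our value is the one consistent with his Corollary~3.]

Let $\mathcal W_n$ be the simplex of all nonnegative weight vectors. Under (B.1), define
\begin{equation}\label{Bstar}
B_2^*=\inf_\nu\Bigl\|a+\int h_u\,d\nu(u)\Bigr\|_m^2,
\end{equation}
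where $\nu$ ranges over finite nonnegative measures on $[0,1]$. This is the squared distance from $-a$ to the convex cone generated by the $h_u$. Our noncancellation condition is:
\begin{description}
\item[(C)] No probability measure $\nu$ on $[0,1]$ satisfies $\int h_u\,d\nu(u)=0$ in $L^2(m)$.
\end{description}

\begin{thm}\label{T3}
Assume \textup{(A.2)(2)} and \textup{(B.1)}.
\begin{enumerate}
\item[(a)] Some nonnegative Stone sequence satisfies $\limsup n^{4/(d+4)}\Delta_n\le\Gamma(B_2^*)$.
\item[(b)] Under \textup{(C)}, a sequence $\w_n\in\mathcal W_n$ has $\Delta_n\to0$ if and only if it is a Stone sequence, and then $\Delta_n/\tilde\gamma_n\to1$. Moreover, $B_2^*>0$ and
\begin{equation}\label{opt}
n^{4/(d+4)}\inf_{\w_n\in\mathcal W_n}\Delta_n(\w_n)\to\Gamma(B_2^*).
\end{equation}
\item[(c)] Under \textup{(B.2)}, whether or not \textup{(C)} holds, every nonnegative Stone sequence satisfies $\liminf n^{4/(d+4)}\Delta_n\ge\Gamma(B_2^*)$.
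\end{enumerate}
\end{thm}

By (a), the limit (\ref{opt}) also holds whenever $B_2^*=0$. The remaining case is that $B_2^*>0$ and (C) fails. There (\ref{opt}) can be false, as Example~3 shows, and we have no formula for the infimum over $\mathcal W_n$. Part (c) nevertheless determines the optimum among Stone sequences.

The weights in (a) have the form (\ref{wB}), with $B$ close to $B_2^*$, plus a vanishing mass on blocks of distant neighbours. Like $\w_n^*$, they depend on the populations.

\begin{cor}\label{C4}
Assume \textup{(A.2)(2)}, \textup{(B.1)} and $B_2>0$, and let $Q_n=\inf_{\mathcal W_n}\Delta_n/\Delta_n(\w_n^*)$. If $\langle a,h_u\rangle>0$ for all $u\in[0,1]$, then $Q_n\to1$. If $\langle a,h_u\rangle<0$ for some $u$, then
\[
\limsup_{n\to\infty}Q_n\le\Bigl(1-\frac{\langle a,h_u\rangle^2}{B_2\|h_u\|_m^2}\Bigr)^{d/(d+4)}<1.
\]
Under \textup{(C)}, $Q_n\to(B_2^*/B_2)^{d/(d+4)}$, which equals $1$ if and only if $\langle a,h_u\rangle\ge0$ for all $u$.
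\end{cor}

To see this, note that $\Delta_n(\w_n^*)\sim\Gamma(B_2)n^{-4/(d+4)}$ by Theorem~\ref{T2}(a). Expanding the square in (\ref{Bstar}) shows that $B_2^*=B_2$ if all the inner products are nonnegative, and (C) holds if all are positive. If one is negative, take $\nu$ to be the best multiple of the point mass at $u$. The claims now follow from Theorem~\ref{T3}.

It is natural to ask that the weights be nonincreasing. Spheres are then replaced by balls, and no exceptional case arises among Stone sequences. Put
\[
\bar h_u(x)=u^{-1-2/d}\int_0^u\{g_x(u')-1/2\}\,du'\quad(u>0),\qquad\bar h_0=a,
\]
and define $B_2^\downarrow$ by (\ref{Bstar}) with $\bar h_u$ in place of $h_u$.

\begin{thm}\label{T5}
Assume \textup{(A.2)(2)} and \textup{(B.3)}. Every nonnegative nonincreasing Stone sequence satisfies $\liminf n^{4/(d+4)}\Delta_n\ge\Gamma(B_2^\downarrow)$. For some such sequence, $n^{4/(d+4)}\Delta_n\to\Gamma(B_2^\downarrow)$.
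\end{thm}

Since $\bar h_1\equiv\pi-1/2$, we have $B_2^\downarrow\le B_2-(\int a\,dm)^2/m(\cS)$ whenever $(\pi-1/2)\int a\,dm<0$. In that case $\w_n^*$ is suboptimal even among nonincreasing weights.

\section{Faster rates of convergence}\label{SecFast}

When $\pi=1/2$, the centred vote of the whole sample has mean zero at every point. Adding a small constant to every weight therefore adds no bias, and allows nonnegative weights to imitate negative ones. This gives part (a) below, which needs none of (B.1)--(B.3).

\begin{thm}\label{T6}
\begin{enumerate}
\item[(a)] Assume that $\pi=1/2$ and that \textup{(A.2)($2J$)} holds for some integer $J\ge1$. Then some nonnegative Stone sequence satisfies
\[
\Delta_n=o(n^{-\zeta_J}),\qquad\text{where }\zeta_J=\frac{4(d+2J)}{d(d+2)+4(d+2J)}.
\]
\item[(b)] Assume \textup{(B.3)}. Suppose that $g_x$ is the same for all $x\in\cS$, and that $g_x-1/2$ takes each sign on a set of positive Lebesgue measure. Then for every $\omega_n\to\infty$, some nonnegative Stone sequence satisfies $\Delta_n=O(\omega_n/n)$.
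\end{enumerate}
\end{thm}

We have $\zeta_1=4/(d+4)$, so for balanced classes with $B_2>0$ the weights $\w_n^*$ never attain the best rate available in $\mathcal W_n$. Also, $\zeta_J\to1$ as $J\to\infty$. The proof shows that weights depending only on $n$, $d$ and $J$ attain the rate $n^{-\zeta_J}$ up to a power of $\log n$. We do not claim that $\zeta_J$ is the best exponent. The requirement in (b) that $g_x$ be the same for all $x\in\cS$ is met when $d=1$ and there is a single crossing, and in spherically symmetric problems with a single boundary sphere.

\section{Examples}\label{SecEx}

We use the Euclidean norm in this section.

\medskip\noindent\emph{Example 1.} Let $P_1=N_d(\mu,I)$ and $P_2=N_d(-\mu,I)$, with $\mu\ne0$ and $\pi>1/2$. Let $\cR$ be a ball whose interior meets the decision hyperplane. With $\Theta$ uniform on the unit sphere and $\Psi(z)=\E e^{z\Theta_1}$,
\[
\operatorname{logit}q_x(r)=\operatorname{logit}\eta(x)+\log\Psi(r\|x-\mu\|)-\log\Psi(r\|x+\mu\|).
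\]
On $\cS$ we have $\|x-\mu\|^2-\|x+\mu\|^2=2\operatorname{logit}\pi>0$. The function $\log\Psi$ increases strictly on $[0,\infty)$, and behaves like $z^2/(2d)$ at zero and like $z$ at infinity. Thus (B.1) holds and $h_u>0$ for all $u\in[0,1]$. By Corollary~\ref{C4}, $\w_n^*$ is asymptotically optimal over the whole simplex. The case $\pi<1/2$ is symmetric.

\medskip\noindent\emph{Example 2.} Let $P_1=N_d(0,I)$ and $P_2=N_d(0,\sigma^2I)$, with $\sigma>1$. Suppose that
\[
\operatorname{logit}\pi>\frac{d(\sigma^2-1)}{2(\sigma^2+1)}-d\log\sigma.
\]
The right-hand side is negative, so every $\pi\ge1/2$ is allowed. The decision boundary is the sphere $\|x\|^2=2(\operatorname{logit}\pi+d\log\sigma)/(1-\sigma^{-2})$; let $\cR$ be a larger concentric ball. On $\cS$, the sign of $a$ is that of the Laplacian of $\pi f_1-(1-\pi)f_2$. This is the sign of $\|x\|^2(1+\sigma^{-2})-d$, which is positive. On the other hand, $q_x(r)\to0$ as $r\to\infty$. By Theorem~\ref{T6}(b), nonnegative weights achieve regret $O(\omega_n/n)$ for any $\omega_n\to\infty$, in every dimension. If also $\pi<1/2$, then $B_2^\downarrow=0$, and even nonincreasing weights beat the rate $n^{-4/(d+4)}$.

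\medskip\noindent\emph{Example 3.} Let $d=1$, let $\bar P$ be uniform on $[-1,1]$, and let $\cR=[-1/8,1/8]$. Take $\eta=1/2+\phi_1+\phi_2$ with $\phi_1,\phi_2$ smooth. Here $\phi_1$ is odd, bounded by $2/5$, equal to $x/2$ for $|x|\le3/4$ and zero for $|x|\ge7/8$. The function $\phi_2$ is even, lies between $0$ and $x^2$, equals $x^2$ near $0$ and is zero for $|x|\ge1/8$. Then $\cS=\{0\}$, and
\[
g_x(u)=\{\eta(x+u)+\eta(x-u)\}/2\qquad\text{for }u\le1-|x|.
\]
Conditions (B.1) and (B.2) hold, $h_u\ge0$ and $B_2^*=B_2>0$, but (C) fails.

Put equal weights on the ranks in $(0.3n,0.5n]$. Fix $x\in\cR$. Except on an event of probability $O(e^{-cn})$, all these neighbours lie at distances in $[0.26,0.6]$, where $q_x=1/2+x/2$. By Hoeffding's inequality, the error probability is $O(e^{-cnx^2})$. Hence $\Delta_n=O(1/n)$, and (\ref{opt}) fails.

\medskip\noindent\emph{Example 4.} Add $\frac1{16}\sgn(x)\one_{\{1/2<|x|<3/4\}}$ to $\eta$ in Example~3. This leaves $h_u$ unchanged. For $x\in\cR$ and almost all $u\in[0.4,0.6]$,
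\[
g_x(u)=\tfrac12+\tfrac x2+\tfrac1{32}\sgn(x)\one_{\{|u-1/2|<|x|\}}.
\]
Spread mass $n^{-1/16}$ equally over the ranks within $n^{1/2}$ of $n/2$, and the rest equally over the first $\lfloor n^{1/4}\rfloor$ ranks. This is a Stone sequence, and $M_n\ge cn^{-1/4}$ by (\ref{varlow}) below.

Suppose that $|x|>n^{-1/2}\log n$. With probability $1-O(n^{-2})$, the near neighbours lie within $n^{-1/2}\log n$ of $x$, and the distant ones lie at distances within $n^{-1/2}\log n$ of $1/2$. Given such distances, $\sgn(x)\{S_n(x)-1/2\}$ has mean at least $n^{-1/16}/40$ for large $n$. As $s_n^2\le2n^{-1/4}$, Hoeffding's inequality gives $\Delta_n=O(n^{-1}\log^2n)$. Thus, without some global condition, neither $\Delta_n\sim M_n$ nor the lower bound in Theorem~\ref{T3}(c) holds for all Stone sequences.

\appendix
\section*{Appendix}
\setcounter{section}{1}
\setcounter{equation}{0}
\renewcommand{\theequation}{P.\arabic{equation}}

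We write $\xi=2/d$, $w_i=w_{ni}$ and $\lambda_i=\alpha_i/n^\xi$. Let $e^{(k)}$ be the vector with weight $1/k$ on each of the first $k$ ranks. For any vector $v$, put
\[
s(v)^2=\sum_iv_i^2,\qquad t(v)=\sum_i\lambda_iv_i,\qquad D_v(x)=\sum_iv_i\{Z_i(x)-1/2\},
\]
and let $D=D_{\w_n}=S_n-1/2$. We first collect three preliminary facts.

\emph{A coupling.} Let $U_1\le\dots\le U_n$ be uniform order statistics, and let $V_1,\dots,V_n$ be further independent uniform variables. The ordered distances from $x$ have the law of $(\rho_x(U_i))_i$, and the labels are independent given the distances. So, for each $x$,
\[
(Z_i(x))_i\overset{d}{=}(\one_{\{V_i\le p_i(x)\}})_i,\qquad\text{where }p_i(x)=g_x(U_i).
\]
Both $\Delta_n$ and $M_n$ depend only on these marginal laws. We may therefore use this representation for all $x$ simultaneously. For $\delta<1/2$, the event $\Omega_\delta=\{U_i\le2\delta\text{ for all }i\le\delta n\}$ satisfies $\Pb(\Omega_\delta^c)\le e^{-2n\delta^2}$, by Hoeffding's inequality.

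\emph{Unweighted votes.} Replacing one training pair changes $\sum_{i\le k}Z_i(x)$ by at most 1. It has no effect unless that pair is among the $k$ nearest before or after the replacement. The Efron--Stein (1981) inequality gives the first relation below, and conditioning on $U_{k+1}$ (with $U_{n+1}=1$) gives the second:
\begin{equation}\label{knn}
\Var D_{e^{(k)}}(x)\le\frac1k,\qquad\E D_{e^{(k)}}(x)=\E\Bigl[\frac1{U_{k+1}}\int_0^{U_{k+1}}\{g_x(u)-1/2\}\,du\Bigr].
\end{equation}

\emph{Polar coordinates.} Let $\Theta=W/\|W\|$, with $W$ uniform on the unit ball. Wherever densities exist on the sphere concerned,
\begin{equation}\label{polar}
q_x(r)=\frac{\pi\,\E f_1(x+r\Theta)}{\E\bar f(x+r\Theta)}.
\end{equation}
For $x$ near $\cS$ and small $|r|$, this is a $C^p$ function of $(x,r)$. It is even in $r$, and equals $\eta(x)$ at $r=0$. Also, since $B_r(x)\subseteq B_{r+\|x-x'\|}(x')$,
\begin{equation}\label{rho}
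|\rho_x(u)-\rho_{x'}(u)|\le\|x-x'\|.
\end{equation}
If $p=2J$, then $q_x(r)$ has a Taylor expansion in powers of $r^2$ with remainder $o(r^{2J})$, and so does $\bar P(B_r(x))/\{a_d\bar f(x)r^d\}$. Inverting the second expansion and substituting it in the first gives
\begin{equation}\label{taylor}
g_x(u)=\frac12+\sum_{\ell=1}^JA_\ell(x)u^{\ell\xi}+o(u^{J\xi})
\end{equation}
as $u\to0$, uniformly on $\cS$, with bounded coefficients. Since $\E\Theta_j\Theta_k=(1+\xi)c_{jk}/a_d$, we find that $A_1=(1+\xi)a$. Hence $h_u$ is uniformly bounded, and $h_u\to a$ and $\bar h_u\to a$ uniformly as $u\to0$.

\begin{proof}[Proof of Theorem~\ref{T1}]
Steps 1--3 reduce the problem to short curves crossing $\cS$. Step 4 shows that, along such a curve, the vote is nearly a translate of its value on $\cS$, and Step 5 integrates. Put $L=\sup_n\sum_i|w_i|\ge1$. Constants $C$ do not depend on the parameters $\kappa$ and $\varepsilon$ below, but $o(\cdot)$ terms may.

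\emph{Step 1: local regularity.} All first derivatives of $q_x(r)-\eta(x)$ vanish at $r=0$. By (A.1) and compactness, $\sup_{x\in\cR}\rho_x(u)\to0$ as $u\to0$. Together with (\ref{rho}), this shows that for each $\kappa>0$ there exist $u_\kappa,\varepsilon_\kappa>0$ such that
\begin{equation}\label{lip}
\bigl|g_x(u)-g_{x_0}(u)-\{\eta(x)-1/2\}\bigr|\le\kappa\|x-x_0\|
\end{equation}
for $x_0\in\cS$, $\|x-x_0\|\le\varepsilon_\kappa$ and $u\le u_\kappa$. Choose $\delta_0<1/4$ such that $2\delta_0\le u_1$, and such that $|g_{x_0}(u)-1/2|\le1/4$ for $x_0\in\cS$ and $u\le2\delta_0$.

Let $\sigma_n^2=\sum_{i\le\delta_0n}w_i^2$. Conditioning on the $U_i$, we have, for large $n$, all $x_0\in\cS$ and arbitrary weights,
\begin{equation}\label{varlow}
\E D(x_0)^2\ge\Var D(x_0)\ge\E\sum_iw_i^2p_i(x_0)\{1-p_i(x_0)\}\ge\sigma_n^2/8.
\end{equation}
For a Stone sequence, $\sigma_n\to0$, and $\sigma_n^2\ge\{1-o(1)\}/n$ by Cauchy--Schwarz. Thus $e^{-cn}$ and $e^{-c/\sigma_n^2}$ are $o(\sigma_n^2)$ for every $c>0$.

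\emph{Step 2: concentration.} We claim that, for every $\varepsilon>0$,
\begin{equation}\label{conc}
\sup_{x\in\cR}\Pb\{|S_n(x)-\eta(x)|>\varepsilon\}=o(\sigma_n^2).
\end{equation}
By continuity of $\eta$, there is $\delta\le\delta_0$ such that $|g_x(u)-\eta(x)|\le\varepsilon/(4L)$ for all $x\in\cR$ and almost all $u\le2\delta$. For large $n$ we have $T_n(\delta)\le\varepsilon/4$. On $\Omega_\delta$, therefore, $S_n(x)-\eta(x)$ is within $\varepsilon/2$ of $\sum_{i\le\delta n}w_i\{Z_i(x)-p_i(x)\}$. Hoeffding's inequality, applied conditionally on the $U_i$, bounds the probability in (\ref{conc}) by $e^{-2n\delta^2}+2e^{-\varepsilon^2/(2\sigma_n^2)}$. This proves the claim. In particular, the set $\{|\eta-1/2|>\varepsilon\}$ contributes $o(\sigma_n^2)$ to $\Delta_n$.

\emph{Step 3: coordinates.} By (A.3) and the inverse function theorem, a neighbourhood of $\cS$ in $\cR$ is covered by finitely many $C^1$ charts
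\[
x_j:\mathcal Y_j\times[-\varepsilon_0,\varepsilon_0]\to\cR,\qquad\eta(x_j(y,t))=1/2+t.
\]
Here $\mathcal Y_j$ is a compact box in $\R^{d-1}$, or a point if $d=1$. Near $\partial\cR$, we take a defining function of $\cR$ as one of the $y$-coordinates. Let $\chi_j$ be a subordinate continuous partition of unity, and put $\varpi_j=(\chi_j\bar f)(x_j)|\det\dot x_j|$. For small $\varepsilon$ and $\varphi\ge0$,
\[
\int_{\cR\cap\{|\eta-1/2|\le\varepsilon\}}\varphi\,d\bar P=\sum_j\int_{\mathcal Y_j}\int_{-\varepsilon}^\varepsilon\varphi(x_j(y,t))\,\varpi_j(y,t)\,dt\,dy.
\]
By the coarea formula,
\begin{equation}\label{coarea}
\sum_j\int_{\mathcal Y_j}\varphi(x_j(y,0))\varpi_j(y,0)\,dy=\int_{\cS}\varphi\,dm,\qquad\int_{\mathcal Y_j}\varphi(x_j(y,0))\,dy\le C\int_{\cS}\varphi\,dm.
\end{equation}
Fix $j$ and $y$, and write $x_t=x_j(y,t)$, so that $\|x_t-x_0\|\le C|t|$. Let $Z_i^t$, $p_i^t$ and $D^t$ denote values at $x_t$. We study
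\[
I_n=\int_{-\varepsilon}^\varepsilon2|t|\,\Pb\{\hat C_n(x_t)\ne C^{\rm Bayes}(x_t)\}\,dt.
\]
All bounds below are uniform in $j$ and $y$.

\emph{Step 4: increments along a curve.} Fix $\kappa\in(0,1/8)$. By (\ref{lip}), we can choose $\delta\le\delta_0$ and $\varepsilon\le\kappa^3$ such that, for $|t|\le\varepsilon$,
\begin{equation}\label{incr}
\begin{aligned}
|g_{x_t}(u)-g_{x_0}(u)-t|&\le\kappa|t|/(4L)&&\text{if }u\le2\delta,\\
|g_{x_t}(u)-g_{x_0}(u)|&\le C|t|&&\text{if }u\le2\delta_0.
\end{aligned}
\end{equation}
We also require that $|\varpi_j(y,t)-\varpi_j(y,0)|\le\kappa$ and $x_t\in\mathcal N$ for $|t|\le\varepsilon$. Let $\bar\tau_n=\tau_n$ in case (a), and $\bar\tau_n=0$ otherwise. For the event $E_t=\{|D^t-D^0-t|>4\kappa|t|+\bar\tau_n\}$, we show that
\begin{equation}\label{key}
\int_{-\varepsilon}^\varepsilon2|t|\,\Pb(E_t)\,dt\le C\kappa\,\E(D^0)^2+o(\sigma_n^2)+R_n,
\end{equation}
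where $R_n=o(\tau_n^2)$ in case (b) and $R_n=0$ otherwise.

Split $\w_n=v+z$, with $z=\sum_{k>\delta_0n}b_ke^{(k)}$ chosen as follows.
\begin{itemize}
\item In (a) and (b), $z=nc_ne^{(n)}$, where $c_n$ attains the minimum defining $\tau_n$. Note that $n|c_n|\le CT_n(\delta_0)$.
\item In (c), $z=0$.
\item In (d), $b_k=k(w_k-w_{k+1})$, so that $v_i=0$ for $i>\delta_0n$.
\end{itemize}
In every case $b=\sum_k|b_k|\to0$. Hence $\sum_i|z_i|\to0$ and $s(z)^2\le b^2/(\delta_0n)=o(\sigma_n^2)$. Write $D^t-D^0-t=K_t+N_t+F_t+G_t$, where
\begin{align*}
K_t&=\sum_{i\le\delta_0n}v_i(p_i^t-p_i^0)-t,&N_t&=\sum_{i\le\delta_0n}v_i(Z_i^t-Z_i^0-p_i^t+p_i^0),\\
F_t&=\sum_{i>\delta_0n}v_i(Z_i^t-Z_i^0),&G_t&=D_z(x_t)-D_z(x_0).
\end{align*}

We have $\sum_i|v_i|\le2L$ for large $n$, $\sum_{i\le\delta n}v_i\to1$ and $\sum_{i>\delta n}|v_i|\to0$. So (\ref{incr}) gives $|K_t|\le\kappa|t|$ on $\Omega_\delta\cap\Omega_{\delta_0}$ for large $n$. The complement of this event has probability $o(\sigma_n^2)$.

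Given the $U_i$, the terms of $N_t$ are independent and centred, and $|Z_i^t-Z_i^0|$ is Bernoulli with mean $|p_i^t-p_i^0|$. On $\Omega_{\delta_0}$, the conditional variance of $N_t$ is therefore at most $C|t|\sigma_n^2$. By Chebyshev's inequality,
\[
\int_{-\varepsilon}^\varepsilon2|t|\,\Pb(\{|N_t|>\kappa|t|\}\cap\Omega_{\delta_0})\,dt\le\frac{C\varepsilon\sigma_n^2}{\kappa^2}\le C\kappa\,\E(D^0)^2.
\]

Replacing one training pair changes $D_z(x)$ by at most $b/(\delta_0n)$. The bounded differences inequality [McDiarmid (1989)] gives
\[
\Pb\{|D_z(x)-\E D_z(x)|>r\}\le2\exp(-2n\delta_0^2r^2/b^2).
\]
In (a)--(c), $\E G_t=0$. In (d), moving the test point from $x_0$ to $x_t$ is equivalent to translating the sample. By (B.3), the translated sample can be coupled with an untranslated one so that the expected number of differing pairs is at most $Cn|t|$. Hence $|\E G_t|\le Cb|t|\le\kappa|t|/2$ for large $n$. In all cases, it follows that
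\[
\int_{-\varepsilon}^\varepsilon2|t|\,\Pb(|G_t|>\kappa|t|)\,dt\le\frac{Cb^2}{n\kappa^2}=o(\sigma_n^2).
\]

It remains to treat $F_t$. In (d), it vanishes. In (a) and (b), $|F_t|\le\tau_n$, which suffices for (a). In (b), we also have $\E|F_t|\le\tau_n\omega(C|t|)$, where $\omega$ is the modulus of continuity of $g$. Only $|t|\le\tau_n/\kappa$ contributes, so Markov's inequality gives
\[
\int_{-\varepsilon}^\varepsilon2|t|\,\Pb(|F_t|>\kappa|t|)\,dt\le4\kappa^{-2}\tau_n^2\,\omega(C\tau_n/\kappa)=o(\tau_n^2).
\]
In (c), the conditional mean of $F_t$ is at most $C|t|T_n(\delta_0)\le\kappa|t|/2$ in absolute value for large $n$. By (B.2), its conditional variance is at most $C|t|\sum_iw_i^2p_i^0(1-p_i^0)$, whose expectation is at most $C|t|\E(D^0)^2$ by (\ref{varlow}). Chebyshev's inequality applies just as for $N_t$. This proves (\ref{key}).

\emph{Step 5: integration.} For $t>0$ an error occurs when $D^t<0$, and for $t<0$ when $D^t\ge0$. Outside $E_t$, an error therefore implies that
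\[
(1-4\kappa)|t|\le-\sgn(t)D^0+\bar\tau_n,
\]
and is implied by $(1+4\kappa)|t|<-\sgn(t)D^0-\bar\tau_n$. Integrate the indicators of these two inequalities against $2|t|\,dt$ on $[-\varepsilon,\varepsilon]$. The first integral is at most $\{(|D^0|+\bar\tau_n)^2+\bar\tau_n^2\}/(1-4\kappa)^2$. Since $|D^0|\le L$, the second is at least
\[
\frac{(D^0)^2-2\bar\tau_n|D^0|}{(1+4\kappa)^2}-L^2\one_{\{|D^0|>\varepsilon\}}.
\]
Taking expectations, and using (\ref{conc}) and (\ref{key}), we obtain
\[
|I_n-\E(D^0)^2|\le C\bigl[\kappa\,\E(D^0)^2+\bar\tau_n\{\E(D^0)^2\}^{1/2}+\bar\tau_n^2\bigr]+o(\sigma_n^2)+R_n.
\]
Now integrate over $y$. By Step 2, (\ref{varlow}), (\ref{coarea}), the bound on the oscillation of $\varpi_j$ and Cauchy--Schwarz,
\[
|\Delta_n-M_n|\le C(\kappa M_n+\bar\tau_nM_n^{1/2}+\bar\tau_n^2+R_n)+o(M_n).
\]
Since $\kappa$ is arbitrary, all four assertions follow.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}]
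For $x\in\cS$, we have $p_i-1/2=(1+\xi)U_i^\xi h_{U_i}$. Recall that $U_i$ has a $\mathrm{Beta}(i,n+1-i)$ distribution. So the variables $(1+\xi)U_i^\xi/\lambda_i$ have uniformly bounded moments of each order, and tend to 1 in probability as $i\to\infty$, uniformly in $n\ge i$. For nonnegative $v$, Cauchy--Schwarz gives $\sum_{i\le\log n}v_i\lambda_i=o(s(v))$. Treating $i\le\log n$ and $i>\log n$ separately, we deduce that
\begin{equation}\label{L2}
\sum_iv_i\bigl\{\E(p_i-1/2-\lambda_ih_{i/n})^2\bigr\}^{1/2}=o\{s(v)+t(v)\},
\end{equation}
uniformly on $\cS$, in two situations. The first is that (B.1) holds. The second is that $v$ is supported on $i\le\delta_nn$ for some $\delta_n\to0$; in that case $h_{i/n}$ may be replaced by $a$.

Because $(Z_i-1/2)^2=1/4$ and the labels are conditionally independent,
\begin{equation}\label{mse}
\E D^2=\frac{s_n^2}4+\sum_{i\ne j}w_iw_j\,\E(p_i-1/2)(p_j-1/2).
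\end{equation}

\emph{Part (c).} By (\ref{L2}), (\ref{mse}) and Cauchy--Schwarz, $M_n=\tilde\gamma_n+o(s_n^2+t_n^2)$. Since $\tau_n\le T_n(\delta_0)\le Ct_n$ and $M_n=O(s_n^2+t_n^2)$, Theorem~\ref{T1}(b) gives the result.

\emph{Part (a).} As $s_n+t_n$ is bounded, (\ref{W}) implies that $(\w_n)$ is a Stone sequence. Choose $\delta_n\to0$ so slowly that $T_n(\delta_n)=o(s_n+t_n)$. Ranks beyond $\delta_nn$ contribute $o(s_n+t_n)$ to $t_n$, and $o(s_n^2+t_n^2)$ to the double sum in (\ref{mse}). For the other ranks, apply (\ref{L2}) with $a$ in place of $h_{i/n}$, and note that $\sum_{i\le\delta_nn}w_i^2\lambda_i^2=o(s_n^2)$. This gives $M_n=\gamma_n+o(s_n^2+t_n^2)$. Theorem~\ref{T1}(a) completes the argument, because $\tau_n=o(s_n+t_n)$.

\emph{Part (b).} Let $\cR$ be the Euclidean unit ball, and let $c\in(0,1/2]$. Take a smooth $\eta$ with values in $[1/4,3/4]$, equal to $1/2+x_1(x_1+c)/8$ near $\cR$ and to $1/2$ outside a bounded set. Let $\bar f$ be smooth and positive, with finite moments, and equal to a constant $\theta$ on a large ball. On $\cS$, we have $\|\dot\eta\|_2=c/8$, and $a$ is a positive constant not depending on $c$. Hence $B_1,B_2\to\infty$ as $c\to0$. For each $c$, the hypothesis and $\Delta_n\le1$ give $\limsup\gamma_n\le1$. It follows that $s_n+t_n\to0$, so $(\w_n)$ is a Stone sequence.

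Now fix $c=1/2$ and vary $\theta$. Choose $r_1$ such that $B_{r_1}(x)$ contains the support of $\eta-1/2$ in its interior for all $x\in\mathcal N$, and require that $\bar f=\theta$ on these balls. Then $g_x(u)$ is a fixed continuous function of $(x,u/\theta)$, equal to $1/2$ for $u\ge\theta a_dr_1^d$. So (B.1) holds, and
\[
|h_u|\le C_0\,a\,\one_{\{u\le\theta a_dr_1^d\}},
\]
with $C_0$ independent of $\theta$.

Suppose that (\ref{W}) fails. Let $\nu_n$ be the measure with mass $w_i\lambda_i/(s_n+t_n)$ at $i/n$. Along a subsequence, $\nu_n$ converges weakly to a measure $\nu$ on $[0,1]$ with $\nu((0,1])>0$. By part (c), along this subsequence,
\begin{align*}
\limsup\frac{\Delta_n-\gamma_n}{(s_n+t_n)^2}&\le\Bigl\|\int h_u\,d\nu\Bigr\|_m^2-B_2\,\nu([0,1])^2\\
&\le B_2\Bigl[\bigl\{\nu(\{0\})+C_0\nu((0,\theta a_dr_1^d])\bigr\}^2-\nu([0,1])^2\Bigr].
\end{align*}
The measure $\nu$ does not depend on $\theta$, so the last expression is negative for small $\theta$. Since $\gamma_n=O((s_n+t_n)^2)$, this contradicts $\Delta_n/\gamma_n\to1$.
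\end{proof}

\begin{proof}[Proof of Theorems~\ref{T3} and~\ref{T5}]
Write $(H_u,B^\circ)=(h_u,B_2^*)$ for Theorem~\ref{T3}, and $(H_u,B^\circ)=(\bar h_u,B_2^\downarrow)$ for Theorem~\ref{T5}. In both cases $u\mapsto H_u$ is continuous on $[0,1]$ in the uniform norm. Let $\mathcal K$ be the cone of functions $\int H_u\,d\nu$, with $\nu$ a finite nonnegative measure.

\emph{Step 1: upper bounds.} Fix $B>B^\circ$. By continuity, there are finitely many $u_j\in(0,1)$ and $\beta_j\ge0$ such that $\|a+\sum_j\beta_jH_{u_j}\|_m^2<B$. For Theorem~\ref{T3}, let $y^{(j)}$ put equal weights on the $\lfloor n^{1/2}\rfloor$ ranks following $u_jn$. For Theorem~\ref{T5}, let $y^{(j)}=e^{(\lceil u_jn\rceil)}$. By (B.1) in the first case and (\ref{knn}) in the second, $D_{y^{(j)}}\to c_jH_{u_j}$ in mean square, uniformly on $\cS$, for constants $c_j>0$.

Put $v=\w_n^{(B)}$, so that $s(v)\asymp t(v)\asymp n^{-2/(d+4)}$. Let $\w_n$ be the normalisation of
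\[
v+t(v)\sum_j\beta_jy^{(j)}/c_j.
\]
The normalising constant tends to 1. This is a nonnegative Stone sequence, and it is nonincreasing in the case of Theorem~\ref{T5}. By (\ref{L2}),
\[
D=\sum_iv_i(Z_i-p_i)+t(v)\Bigl(a+\sum_j\beta_jH_{u_j}\Bigr)+o(t(v))
\]
in mean square, uniformly on $\cS$. The first sum has mean zero and variance $\{1/4+o(1)\}s(v)^2$. Hence $\limsup n^{4/(d+4)}M_n\le\Gamma(B)$. As $\tau_n=O(t(v))$, the same bound holds for $\Delta_n$, by Theorem~\ref{T1}(b) or (d). Now let $B$ decrease to $B^\circ$ with $n$, slowly enough to preserve both this bound and $s_n+t_n\to0$. This proves Theorem~\ref{T3}(a) and the upper bound in Theorem~\ref{T5}.

\emph{Step 2: lower bounds for Stone sequences.} We show that every nonnegative Stone sequence, assumed nonincreasing in the case of Theorem~\ref{T5}, satisfies
\begin{equation}\label{low}
\liminf n^{4/(d+4)}M_n\ge\Gamma(B^\circ).
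\end{equation}
We may suppose that $B^\circ>0$. Choose $\delta_n\to0$ with $T_n(\delta_n/2)\to0$, and split $\w_n=v+z$ as follows. For Theorem~\ref{T3}, put $v_i=w_i\one_{\{i\le\delta_nn\}}$. For Theorem~\ref{T5}, write $\w_n=\sum_kb_ke^{(k)}$ with $b_k\ge0$, and put $v=\sum_{k\le\delta_nn}b_ke^{(k)}$; note that $\sum_{k>\delta_nn}b_k\le2T_n(\delta_n/2)$.

In both cases, $0\le v_i\le w_i$, the vector $v$ is supported on $i\le\delta_nn$, and $\sum_iv_i\to1$. Moreover, $\E D_z\in\mathcal K$, by the identity $p_i-1/2=(1+\xi)U_i^\xi h_{U_i}$ or by (\ref{knn}). It follows from (\ref{L2}) and the definition of $B^\circ$ that
\[
\|\E D\|_m\ge(B^\circ)^{1/2}t(v)-o\{s(v)+t(v)\}.
\]
The middle inequality in (\ref{varlow}) gives $\Var D\ge\{1/4-o(1)\}s(v)^2$, uniformly on $\cS$. Hence
\[
M_n\ge\{1-o(1)\}\{B_1s(v)^2+B^\circ t(v)^2\}.
\]
Take $k$ as in (\ref{wB}) with $B=B^\circ$, and let $\psi_i=[1-\alpha_i/\{(1+\xi)k^\xi\}]_+$. Then $s(\psi)^2\sim8k/\{(d+2)(d+4)\}$, and
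\[
\sum_iv_i\le s(v)s(\psi)+t(v)\frac{(n/k)^\xi}{1+\xi}.
\]
By Cauchy--Schwarz,
\[
\Bigl(\sum_iv_i\Bigr)^2\le\{B_1s(v)^2+B^\circ t(v)^2\}\Bigl\{\frac{s(\psi)^2}{B_1}+\frac{(n/k)^{2\xi}}{(1+\xi)^2B^\circ}\Bigr\}.
\]
The last factor is asymptotic to $2k/\{(d+2)B_1\}\sim n^{4/(d+4)}/\Gamma(B^\circ)$, which proves (\ref{low}). Theorem~\ref{T1}(c) now yields Theorem~\ref{T3}(c), and Theorem~\ref{T1}(d) completes the proof of Theorem~\ref{T5}.

\emph{Step 3: the whole simplex.} Assume (C). By weak compactness, there is $c>0$ such that $\|\int h_u\,d\nu\|_m\ge c\,\nu([0,1])$ for all finite nonnegative $\nu$. Since $a=h_0$, this gives $B_2^*\ge c^2$. For any $\w_n\in\mathcal W_n$, we have $\E D=\int h_u\,d\nu$ for a measure of mass $(1+\xi)\sum_iw_i\E U_i^\xi\ge t_n/C$. Thus $t_n^2\le CM_n$. Also $s_n^2\le\sigma_n^2+T_n(\delta_0)^2$ and $T_n(\delta_0)\le Ct_n$. Using (\ref{varlow}), we conclude that for large $n$,
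\begin{equation}\label{coerc}
s_n^2+t_n^2\le CM_n\qquad\text{for all }\w_n\in\mathcal W_n.
\end{equation}

Suppose that $\Delta_n\to0$, and use the charts of Step 3 of the proof of Theorem~\ref{T1}. We have $|D^t|\le1/2$ and $\E|D^t-D^0|\le\omega(C\varepsilon)$ for $|t|\le\varepsilon$. So, for $t>0$, the expected negative part of $D^0$ is at most $\omega(C\varepsilon)$ plus the error probability at $x_t$. For $t<0$, the same is true of its expected positive part. Integrating against $2|t|\,dt$ gives
\[
\E(D^0)^2\le\E|D^0|\le2\omega(C\varepsilon)+I_n/\varepsilon^2.
\]
Therefore $M_n\le C\omega(C\varepsilon)+C\Delta_n/\varepsilon^2$ for every small $\varepsilon$, and so $M_n\to0$. By (\ref{coerc}), $(\w_n)$ is a Stone sequence.

Conversely, for a Stone sequence, Theorem~\ref{T2}(c), its proof and (\ref{coerc}) give $\Delta_n\sim\tilde\gamma_n\sim M_n\to0$. Finally, take a sequence whose regret is within $n^{-1}$ of the infimum over $\mathcal W_n$. By Step 1 its regret tends to zero, so it is a Stone sequence. Step 1 and (\ref{low}) then give (\ref{opt}).
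\end{proof}

\begin{proof}[Proof of Theorem~\ref{T6}]
\emph{Part (a).} Write $\zeta=\zeta_J$. Let $\Lambda=\Lambda_n\to\infty$, with $\Lambda_n\le\log n$, be a sequence to be chosen below. Put
\[
k=\lceil\Lambda n^\zeta\rceil,\qquad K=\lceil\Lambda n(k/n)^{2/(d+2)}\rceil,
\]
so that $k=o(K)$ and $K=o(n)$. Let $\beta_\ell(k)=k^{-1}\sum_{i\le k}\E U_i^{\ell\xi}$. This is asymptotic to $(k/n)^{\ell\xi}/(1+\ell\xi)$ as $k\to\infty$, uniformly in $n\ge k$. Consider the equations
\[
\sum_{j=1}^Jb_j\beta_\ell(jK)=-\beta_\ell(k),\qquad\ell=1,\dots,J.
\]
After dividing the $\ell$th equation by $(K/n)^{\ell\xi}/(1+\ell\xi)$, the coefficient matrix converges to $(j^{\ell\xi})_{\ell,j}$, which is invertible by Vandermonde's formula. For large $n$ there is thus a solution, and $b_j=O((k/K)^\xi)$.

Set $c=K^{-1}\sum_j|b_j|$, so that $cn=O(\Lambda^{-1-\xi})\to0$. Let $\w_n$ be the normalisation of
\[
e^{(k)}+\sum_{j=1}^Jb_je^{(jK)}+cn\,e^{(n)}.
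\]
The last term adds $c$ to every entry, so the weights are nonnegative. The normalising constant tends to 1, and $(\w_n)$ is a Stone sequence. The weights are constant beyond rank $JK=o(n)$. Hence $\tau_n=0$ for large $n$, and $\Delta_n\sim M_n$ by Theorem~\ref{T1}(a).

By (\ref{knn}) and Minkowski's inequality, $\Var D=O(1/k)=o(n^{-\zeta})$. Since $\pi=1/2$, we have $\E D_{e^{(n)}}=0$. The choice of the $b_j$ cancels all $J$ terms of the sum in (\ref{taylor}). It follows that, uniformly on $\cS$,
\begin{align*}
|\E D|&\le\epsilon_n\bigl\{(k/n)^{J\xi}+(k/K)^\xi(K/n)^{J\xi}\bigr\}\\
&\le C\epsilon_n\Lambda^C(k/n)^{\xi(d+2J)/(d+2)}\le C\epsilon_n\Lambda^{C'}n^{-\zeta/2}.
\end{align*}
Here $\epsilon_n\to0$ can be taken not to depend on the choice of $\Lambda_n\le\log n$, and the last inequality uses the definition of $\zeta_J$. Choose $\Lambda_n\to\infty$ so slowly that $\epsilon_n\Lambda_n^{C'}\to0$. Then $M_n=o(n^{-\zeta})$, as required. Taking $\Lambda_n=\log n$ instead gives the population-free weights mentioned after the theorem.

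\emph{Part (b).} We may assume that $\omega_n\le\log n$. Let $k=\lceil n/\omega_n\rceil$. The bias $\E D_{e^{(k)}}$ is constant on $\cS$ and tends to zero. By the Lebesgue differentiation theorem, there are compact intervals $I_+,I_-\subset(0,1)$ on which $g_x-1/2$ has positive and negative average, respectively. Let $y^\pm$ put equal weights on the ranks in $nI_\pm$. Each is a linear combination, with bounded coefficients, of two vectors $e^{(l)}$ with $l\asymp n$. By (\ref{knn}), $\E D_{y^\pm}$ converges to the corresponding average, and $\Var D_{y^\pm}=O(1/n)$.

We can therefore choose the sign, and $\epsilon_n\ge0$ tending to zero, so that $\w_n=(1-\epsilon_n)e^{(k)}+\epsilon_ny^\pm$ has $\E D=0$ on $\cS$. Then $M_n=O(1/k)$. This is a nonnegative Stone sequence with $n\sum_{i>\delta_0n}|w_i-w_{i+1}|=O(\epsilon_n)$. Theorem~\ref{T1}(d) gives $\Delta_n=O(\omega_n/n)$.
\end{proof}

\section*{References}
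\begin{list}{}{\leftmargin=1.5em\itemindent=-1.5em\itemsep=1pt}
\item Biau, G. and Devroye, L. (2015). \emph{Lectures on the Nearest Neighbor Method}. Springer, Cham.
\item Cannings, T. I., Berrett, T. B. and Samworth, R. J. (2020). Local nearest neighbour classification with applications to semi-supervised learning. \emph{Ann. Statist.} \textbf{48} 1789--1814.
\item Chaudhuri, K. and Dasgupta, S. (2014). Rates of convergence for nearest neighbor classification. \emph{Adv. Neural Inf. Process. Syst.} \textbf{27}.
\item Cover, T. M. and Hart, P. E. (1967). Nearest neighbor pattern classification. \emph{IEEE Trans. Inform. Theory} \textbf{13} 21--27.
\item Duan, J., Qiao, X. and Cheng, G. (2018). Distributed nearest neighbor classification. arXiv:1812.05005.
\item Efron, B. and Stein, C. (1981). The jackknife estimate of variance. \emph{Ann. Statist.} \textbf{9} 586--596.
\item Fix, E. and Hodges, J. L. (1951). Discriminatory analysis. Nonparametric discrimination: Consistency properties. Technical Report 4, USAF School of Aviation Medicine.
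\item Hall, P. and Kang, K.-H. (2005). Bandwidth choice for nonparametric classification. \emph{Ann. Statist.} \textbf{33} 284--306.
\item Hall, P., Park, B. U. and Samworth, R. J. (2008). Choice of neighbor order in nearest-neighbor classification. \emph{Ann. Statist.} \textbf{36} 2135--2152.
\item McDiarmid, C. (1989). On the method of bounded differences. In \emph{Surveys in Combinatorics, 1989} 148--188. Cambridge Univ. Press.
\item Okuno, A. and Shimodaira, H. (2020). Extrapolation towards imaginary 0-nearest neighbour and its improved convergence rate. \emph{Adv. Neural Inf. Process. Syst.} \textbf{33}. arXiv:2002.03054.
\item Qiao, W. (2020). Asymptotics and optimal bandwidth for nonparametric estimation of density level sets. \emph{Electron. J. Stat.} \textbf{14} 302--344.
\item Royall, R. (1966). A class of nonparametric estimators of a smooth regression function. Ph.D. thesis, Stanford Univ.
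\item Samworth, R. J. (2012). Optimal weighted nearest neighbour classifiers. \emph{Ann. Statist.} \textbf{40} 2733--2763.
\item Stone, C. J. (1977). Consistent nonparametric regression. \emph{Ann. Statist.} \textbf{5} 595--645.
\item Sun, W., Qiao, X. and Cheng, G. (2016). Stabilized nearest neighbor classifier and its statistical properties. \emph{J. Amer. Statist. Assoc.} \textbf{111} 1254--1265.
\end{list}

\end{document}
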